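\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,natbib}
\usepackage[margin=1in]{geometry}
\def\R{{\mathbb{R}}}
\def\P{{\mathbb{P}}}
\newcommand{\W}{\mathcal W}
\newcommand{\N}{\mathcal N}
\newcommand{\Zu}{\underline Z}
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}{Definition}[section]
\newcommand{\proofend}{\hfill$\Box$}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Global identification of dynamic treatment effects on a duration outcome with a binary instrument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the effect of an endogenous time to treatment $Z$ on a duration $T$, when $Z$ is observed only if it precedes the end of the spell. Beyhum, Centorrino, Florens and Van Keilegom prove global identification under a nonlinear completeness condition, and leave the case of a discrete instrument open. We show that, when $Z$ is monotone in a scalar unobservable and the copula of the unobservables is smooth, the structural hazard is nonparametrically identified if and only if the instrument shifts an observed survival function at all but countably many dates. A binary instrument suffices, and no completeness condition is needed. Smoothness at the origin cannot be dropped for a binary instrument, but is unnecessary for a continuous one. Without the monotone first stage, we show that the existing global condition fails whenever some subjects are treated late, that ordinary completeness cannot replace it, and that global identification is nevertheless generic. We allow for right censoring and give a consistent nonparametric estimator.
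\end{abstract}

\noindent{\it Keywords:} Dynamic treatment; Binary instrument; Control function; Completeness; Censoring.

\section{Introduction}

Many programs reach people in the middle of a spell. A job seeker may enter training in the second month of unemployment or in the tenth, and a worker on sick leave may start therapy early, late or never. The date is rarely random, and it is not recorded for those whose spell ends first. When an experiment is available, it often randomizes no more than an encouragement with two arms.

The present paper asks what such data reveal about the hazard of $T(z)$, the duration under treatment at date $z$. We work in the model of \citet{BCFV}, hereafter BCFV, which assumes no anticipation, rank invariance and an instrument $W$ independent of the rank $U$. Their Theorem 3.3 gives global identification under a nonlinear completeness condition, which calls for a rich instrument. They close by suggesting that a control function might accommodate discrete instruments. The obstacle is that the control variable is the rank of the treatment time $Z$ given $W$. Since $Z$ is censored by the outcome, on which it depends, its distribution cannot be read from the data \citep{Tsiatis}.

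We make three contributions. First, we settle the question of discrete instruments. We add the usual monotone first stage and a smoothness condition, and give a necessary and sufficient condition for global identification of the entire structural hazard (Theorem \ref{main}). The condition involves only the law of $\min(Z,T)$ given $W$, and a binary instrument can meet it. Under censoring, identification extends over the range of quantiles considered by BCFV (Theorem \ref{cens}), and it yields a consistent nonparametric estimator (Theorem \ref{consistency}). Second, we show that the smoothness condition cannot be removed: a copula density that is continuous and positive on the open square is not enough for a binary instrument (Theorem \ref{corner}). Third, we return to the model of BCFV without a first stage. The hypothesis of their global theorem fails as soon as someone is treated after the quantile of interest (Proposition \ref{vacuous}). The natural improvement, global identification under the ordinary completeness condition of their local theorem, is false (Theorem \ref{complete}). Their conclusion does hold, at all quantiles, for a generic law of the treatment time (Theorem \ref{generic}).

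In static triangular models, the control function approach is developed by \citet{IN}. \citet{DF} and \citet{T15} show that a binary instrument can identify a nonseparable function, by iterating the map that matches the quantiles of the treatment across arms. We borrow this iteration. See \citet{Gunsilius} for a multivariate version, and \citet{Sunada} for closed forms with a continuous instrument. In these papers the matching map is known from the data. Here it is a second unknown function, and the main work is to show that the data determine it jointly with the treatment effect.

Among dynamic models, \citet{AVdB} obtain identification from mixed proportional hazards, and \citet{VdBBM} identify effects on compliers under one-sided noncompliance. Exclusion restrictions are used in copula models of competing risks by \citet{HLW}, \citet{Akhmedov} and \citet{Tedesco}. The last paper treats Archimedean copulas and finds that identification can fail for a binary covariate without a boundary condition on the generator, a phenomenon related to Theorem \ref{corner}. Our copula belongs to no particular family, and we use the durations observed after treatment, which competing risks data do not contain.

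Finally, the global condition of BCFV is adapted from \citet{CH}, and \citet{CCLN} explain why rank conditions alone are delicate in nonlinear nonparametric models. Genericity of completeness is studied by \citet{Andrews} and \citet{CCLN}. The idea behind Theorem \ref{generic}, that an instrument generically moves the joint law of the regressor and the error enough to give point identification, is due to \citet{Loh} in static models.

\textbf{Outline.} Section 2 sets up the model, Section 3 contains the identification results, Section 4 treats estimation and Section 5 concludes. Proofs are in the appendix. Results of BCFV are numbered as in the arXiv version.

\section{The model}
\subsection{The duration model}

For $z\in[0,\infty]$, let $\lambda(z,\cdot)$ be the hazard rate of $T(z)$ and $\Lambda(z,t)=\int_0^t\lambda(z,s)ds$. The value $z=\infty$ means no treatment, and $\Lambda_0=\Lambda(\infty,\cdot)$. Put $\mathcal T=\{(z,t):0\le z\le t,\ t>0\}$.

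\begin{Assumption}\label{haz}
There are continuous positive functions $\lambda_0$ on $(0,\infty)$ and $\lambda_1$ on $\mathcal T$ such that $\lambda(z,t)=\lambda_0(t)$ for $t<z$ and $\lambda(z,t)=\lambda_1(z,t)$ for $t\ge z$. The function $\Lambda$ is finite and continuous on $\R_+^2$, and $\Lambda(z,t)\to\infty$ as $t\to\infty$ for all $z\in[0,\infty]$.
\end{Assumption}
This is no anticipation \citep{AVdB}, together with positivity and continuity. The hazard may jump at the treatment date and may be unbounded near $t=0$. The Weibull and log-normal models of BCFV are covered. Write $\varphi(z,\cdot)=\Lambda(z,\cdot)^{-1}$ and $\varphi_0=\Lambda_0^{-1}$.

\begin{Assumption}\label{RI}
There is a unit exponential variable $U$, independent of $W$, such that $T(z)=\varphi(z,U)$ for all $z$.
\end{Assumption}
The instrument takes values in a set $\W\subset\R$ whose nonempty relatively open subsets have positive probability. The realized duration is $T=T(Z)$, and $D=I(Z\le T)$, where $I(\cdot)$ denotes an indicator. With a censoring time $C$, we observe $W$, $Y=\min(T,C)$, $\Zu=\min(Z,Y)$, $I(T\le C)$ and $I(Z\le Y)$.

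\subsection{Reformulation as a triangular model}

Let $X=T(\infty)$ and $\gamma(z,x)=\varphi(z,\Lambda_0(x))$. A subject whose untreated duration is $x$ has duration $\gamma(z,x)$ when treated at $z$. Thus
\begin{equation}\label{model}
T=\gamma(Z,X),\qquad \Lambda(z,\gamma(z,x))=\Lambda_0(x).
\end{equation}
We call a map $g$ \emph{regular} if it is continuous on $\R_+^2$, $g(z,x)=x$ for $z\ge x$, each $g(z,\cdot)$ is an increasing bijection of $\R_+$, and $\partial_xg$ is continuous and positive on $\mathcal T$ (one-sided on the diagonal). The map $\gamma$ is regular, with $\partial_x\gamma=\lambda_0(x)/\lambda_1(z,\gamma(z,x))$. Regularity is preserved by composition and inversion in the second argument. Conversely, a regular map and a variable $X$ with a continuous positive density on $(0,\infty)$ define, through \eqref{model}, a hazard satisfying Assumption \ref{haz}.

A \emph{first stage} is a family $F=(F_w)_{w\in\W}$ of continuous strictly increasing maps $\R_+\to[0,1)$ with $F_w(0)=0$, such that $F_w(z)$ is continuous in $w$. The last requirement is void when $\W$ is finite. We set $F_w^{-1}(v)=\infty$ if $v\ge\sup_zF_w(z)$, so that some subjects may never be treated.

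\begin{Assumption}\label{FS}
$Z=F_W^{-1}(V)$, where $F$ is a first stage, $V$ is uniform on $(0,1)$ and $(U,V)$ is independent of $W$.
\end{Assumption}
This assumption is not made by BCFV. It is the first stage of \citet{IN} and \citet{T15}, applied to the latent treatment time. The instrument may advance treatment for some values of $V$ and delay it for others.

\section{Identification}

We first derive a system of equations and then study its solutions, without and with censoring. Section \ref{nofs} drops Assumption \ref{FS}.

\subsection{Identification equation}

For a regular $\tilde\gamma$ and $0\le z\le x$, define
$$K_w^{\tilde\gamma}(z,x)=\P\big(Z>z,\ T>\tilde\gamma(Z,x)\mid W=w\big).$$
The system has two unknowns, a regular map $\tilde\gamma$ and a first stage $\tilde F$:
\begin{equation}\label{eq}
K_w^{\tilde\gamma}(z,x)=K_{w'}^{\tilde\gamma}(z',x)\quad\text{whenever}\quad \tilde F_w(z)=\tilde F_{w'}(z')\ \text{ and }\ z,z'\le x.
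\end{equation}

\begin{Theorem}\label{theq}
Under Assumptions \ref{haz}--\ref{FS}, $K_w^{\tilde\gamma}$ is determined by the law of $(\min(Z,T),T,W)$ for every regular $\tilde\gamma$. The pair $(\gamma,F)$ solves \eqref{eq}, and $K_w^\gamma(0,x)=e^{-\Lambda_0(x)}$.
\end{Theorem}
The equation of BCFV corresponds to $z=z'=0$. The remaining equations come from the first stage.

\subsection{Identification without censoring}

Let $C=\infty$. A \emph{structure} consists of a hazard, a first stage and a law of $(U,V)$ that satisfy Assumptions \ref{haz}--\ref{FS}.

\begin{Definition}
The hazard $\lambda$ is globally identified if every structure that generates the same law of the observables has hazard $\lambda$.
\end{Definition}
The next two assumptions concern the true structure only. The competing structures need not satisfy them.

\begin{Assumption}\label{dens}
$G(u,v)=\P(U>u\mid V=v)$ has a continuous version on $(0,\infty)\times(0,1)$, and $f=-\partial_uG$ is continuous and positive there.
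\end{Assumption}

\begin{Assumption}\label{smooth}
At least one of the following holds.
\begin{itemize}
\item[(a)] $f$ extends to a positive continuous function on $[0,\infty)\times[0,1)$ whose derivatives $\partial_uf$, $\partial_vf$ and $\partial_u\partial_vf$ are continuous.
\item[(b)] $\W$ is an interval and $F_w(z)$ is locally Lipschitz in $w$, locally uniformly in $z>0$.
\end{itemize}
\end{Assumption}
Condition (a) allows any instrument and restricts only the copula of $(U,V)$. It holds when the copula density is positive and twice continuously differentiable on the closed square, as for the Frank and Plackett families. Condition (b) allows copulas that are singular at the origin, such as the Gaussian one, and the interval $\W$ may be arbitrarily short.

Relevance of the instrument is measured by the observed functions
$$H_w(t)=\P(\min(Z,T)>t\mid W=w),\qquad \N=\{t\ge0:\ H_w(t)\text{ does not depend on }w\}.$$
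The set $\N$ is closed and contains $0$. Since $H_w(t)=\P(X>t,V>F_w(t))$ and $f>0$, it is also the set of dates at which $F_w(t)$ does not depend on $w$. Our main result is the following.

\begin{Theorem}\label{main}
Let Assumptions \ref{haz}--\ref{FS}, \ref{dens} and \ref{smooth} hold.
\begin{itemize}
\item[(i)] $\lambda$ is globally identified if and only if $\N$ is countable.
\item[(ii)] If $\Lambda$ is continuously differentiable on $\{0<z<t\}$, then $\lambda$ is globally identified among the structures with this property if and only if $\N$ has empty interior.
\end{itemize}
\end{Theorem}
With a binary instrument, it is therefore enough that the two curves $H_0$ and $H_1$ meet at countably many dates. They may cross or be tangent. The theorem also shows that the simulation designs of BCFV are nonparametrically identified. There $Z=W^{\beta/2}\sqrt{2rU^\alpha}$ with $r,U,W$ independent unit exponentials, so (b) holds and $\N=\{0\}$.

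The idea of the proof is as follows. If arm $1$ is treated earlier, a subject treated at $x$ in arm $0$ is treated at some $p(x)<x$ in arm $1$. The difference $H_0(x)-H_1(x)$ is the mass of subjects who, in arm $1$, were treated between $p(x)$ and $x$ and who would have survived to $x$ without treatment. Hence the treatment effect determines $p$. In turn, $p$ determines the treatment effect by iteration. This circle can be broken because both relations look only backward in time, and an error made at date $x$ turns out to be bounded by the integral of earlier errors.

Nothing precedes the origin, and this is where smoothness is needed.

\begin{Theorem}\label{corner}
There is a structure with $\W=\{0,1\}$ and $\N=\{0\}$ that satisfies Assumption \ref{dens}, in which the treatment has no effect, and which generates the same observables as a structure in which it has an effect.
\end{Theorem}
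Assumption \ref{smooth} therefore cannot be deleted from Theorem \ref{main}. The failure comes from the censoring of $Z$ by $T$. If $Z$ were always observed, $F$ would be known, and Step 2 of Section \ref{uniq} would give identification under Assumption \ref{dens} alone.

\subsection{Identification with censoring}

\begin{Assumption}\label{indc}
$C$ is independent of $(U,V,W)$, and the upper end $c_0$ of its support is positive.
\end{Assumption}
Structures now include the law of $C$ and are required to satisfy this assumption. The function $S_C(t)=\P(C>t)$ is identified by the Kaplan--Meier formula. If $\max_s\tilde\gamma(s,x)<c_0$, then
\begin{equation}\label{ipw}
K_w^{\tilde\gamma}(z,x)=E\left[\left.\frac{I(\Zu>z,\ Y>\tilde\gamma(\Zu,x))}{S_C(\tilde\gamma(\Zu,x))}\right|W=w\right].
\end{equation}
Let $u_0=\sup\{u:\max_z\varphi(z,u)<c_0\}$ and $x_0=\varphi_0(u_0)$.

\begin{Theorem}\label{cens}
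Let Assumptions \ref{haz}--\ref{FS} and \ref{dens}--\ref{indc} hold, and let $\N\cap[0,x_0)$ be countable. Then $\varphi(z,u)$ is identified for all $z$ and all $u<u_0$.
\end{Theorem}

\subsection{Identification without a first stage}\label{nofs}

In this subsection $C=\infty$ and only Assumptions \ref{haz} and \ref{RI} are maintained. Fix $u>0$. In the sense of BCFV, $\varphi(\cdot,u)$ is globally identified if every pair of a number $\psi_0$ and a bounded function $\psi_1$ such that
\begin{equation}\label{bcfv}
\P(T\le\psi_0,D=0\mid W)+\P(T\le\psi_1(Z),D=1\mid W)=1-e^{-u}\quad\text{a.s.}
\end{equation}
satisfies $\psi_0I(Z>\psi_0)+\psi_1(Z)I(Z\le\psi_0)=\varphi(Z,u)$ a.s.

Their global theorem rests on their Assumption 3.3. It requires that, for every number $\Delta_0$ and bounded function $\Delta_1$,
\begin{equation}\label{strong}
E[(\Delta_0(1-D)+\Delta_1(Z)D)\,\omega_\Delta\mid W]=0\ \text{a.s.}\ \Rightarrow\ \Delta_0(1-D)+\Delta_1(Z)D=0\ \text{a.s.}
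\end{equation}
On $\{D=1\}$, the weight $\omega_\Delta$ is the average over $\delta\in[0,1]$ of the density of $T$ given $(D,Z,W)$ at the point $\varphi(Z,u)+\delta\Delta_1(Z)$.

\begin{Proposition}\label{vacuous}
Condition \eqref{strong} fails whenever $\P(\varphi_0(u)<Z\le T)>0$.
\end{Proposition}
The offending direction does not change $\varphi(\cdot,u)$, so one could repair \eqref{strong} by discarding such directions. But the expectation in \eqref{strong} is just the increment of the left side of \eqref{bcfv}, so the repaired condition would restate the uniqueness to be proved. One would prefer to assume only bounded completeness, that is, for bounded $m$,
\begin{equation}\label{bc}
E[m(Z)\mid U=u,W]=0\ \text{a.s.}\ \Rightarrow\ \P(m(Z)=0\mid U=u)=1.
\end{equation}
This implies the completeness assumption in the local theorem of BCFV. It is not enough for global identification, even when imposed at all quantiles and on both models.

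\begin{Theorem}\label{complete}
For every $\eta>0$, there is a law of $(T,Z,W)$, with a continuous positive density on $(0,\infty)^2\times(0,1)$, that is generated by two models satisfying Assumptions \ref{haz} and \ref{RI} and condition \eqref{bc} for all $u>0$. In the first the treatment has no effect. In the second it divides the remaining duration by $1+\eta$.
\end{Theorem}

Such laws are exceptional in the topological sense. Fix the law $P_W$ of $W$. Let $\mathcal F$ be the set of conditional densities $f(z,u\mid w)$ of $(Z,U)$ on $\R_+^2$ with $\int f(z,u\mid w)dz=e^{-u}$. It is a complete metric space for the distance of $L^1(dz\,du\,dP_W)$.

\begin{Theorem}\label{generic}
If the support of $W$ is infinite, there is a dense $G_\delta$ set $\mathcal G\subset\mathcal F$ such that, for every $f\in\mathcal G$, every hazard satisfying Assumption \ref{haz} and every $u>0$, $\varphi(\cdot,u)$ is globally identified in the sense of BCFV.
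\end{Theorem}
By contrast, Proposition \ref{vacuous} confines \eqref{strong} to the closed nowhere dense subset of $\mathcal F$ on which $\P(\varphi_0(u)<Z\le T)=0$.

\section{Estimation}

We return to Assumption \ref{FS}, with $\W$ finite, and take an i.i.d.\ sample of size $n$. Let $\widehat K_w^{\tilde\gamma}$ be the sample analog of \eqref{ipw}, with $S_C$ replaced by its Kaplan--Meier estimator. Fix a horizon $\bar x<\infty$ and a set $\Theta$ of pairs $(\tilde\gamma,\tilde F)$, each made of a regular map and a first stage. Define
$$\widehat L(\tilde\gamma,\tilde F)=\sup\Big\{\big|\widehat K_w^{\tilde\gamma}(z,x)-\widehat K_{w'}^{\tilde\gamma}(z',x)\big|:\ \tilde F_w(z)=\tilde F_{w'}(z'),\ z,z'\le x\le\bar x\Big\}.$$
Let $(\widehat\gamma,\widehat F)$ minimize $\widehat L$ over $\Theta$ up to $o_P(1)$, and put $\widehat\Lambda_0(x)=-\log\widehat K_w^{\widehat\gamma}(0,x)$ for any fixed $w$. This is a minimum distance estimator in the spirit of BCFV and \citet{T17}, but $\Theta$ may be infinite dimensional.

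\begin{Assumption}\label{compact}
$\Theta$ contains $(\gamma,F)$ and is compact for uniform convergence of $\tilde\gamma$ on $[0,\bar x]^2$ and of the $\tilde F_w$ on $[0,\bar x]$. Moreover, $\bar c=\sup_\Theta\max_z\tilde\gamma(z,\bar x)<c_0$, and $C$ has no atom in $[0,c_0)$.
\end{Assumption}

\begin{Theorem}\label{consistency}
Let Assumptions \ref{haz}--\ref{FS}, \ref{dens}--\ref{indc} and \ref{compact} hold, and let $\N\cap[0,\bar x]$ be countable. Then
$$\sup_{z\ge0,\ x\le\bar x}|\widehat\gamma(z,x)-\gamma(z,x)|+\sup_{x\le\bar x}|\widehat\Lambda_0(x)-\Lambda_0(x)|=o_P(1).$$
\end{Theorem}
No claim is made about $\widehat F$, which serves only to match the arms.

\section{Concluding remarks}

With a monotone first stage and a smooth copula, an experiment with two arms identifies the effect of every treatment date on the whole population, under a relevance condition that is also necessary. Two questions remain open. Theorem \ref{corner} shows that some singular copulas defeat a binary instrument, but we do not know whether the Gaussian copula is among them. We also have no rate of convergence or limit distribution for the estimator of Section 4.

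\begin{thebibliography}{99}\small
\bibitem[Abbring and Van den Berg(2003)]{AVdB} Abbring, J.~H. and Van den Berg, G.~J. (2003). The nonparametric identification of treatment effects in duration models. \emph{Econometrica}, 71:1491--1517.
\bibitem[Akhmedov(2026)]{Akhmedov} Akhmedov, I. (2026). Refutable exclusion restrictions in competing risks with categorical covariates. arXiv:2609.28866.
\bibitem[Andrews(2017)]{Andrews} Andrews, D.~W.~K. (2017). Examples of $L^2$-complete and boundedly-complete distributions. \emph{Journal of Econometrics}, 199:213--220.
\bibitem[Beyhum et~al.(2022)]{BCFV} Beyhum, J., Centorrino, S., Florens, J.-P., and Van Keilegom, I. (2022). Instrumental variable estimation of dynamic treatment effects on a duration outcome. arXiv:2201.10826.
\bibitem[Chen et~al.(2014)]{CCLN} Chen, X., Chernozhukov, V., Lee, S., and Newey, W.~K. (2014). Local identification of nonparametric and semiparametric models. \emph{Econometrica}, 82:785--809.
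\bibitem[Chernozhukov and Hansen(2005)]{CH} Chernozhukov, V. and Hansen, C. (2005). An IV model of quantile treatment effects. \emph{Econometrica}, 73:245--261.
\bibitem[D'Haultf{\oe}uille and F\'evrier(2015)]{DF} D'Haultf{\oe}uille, X. and F\'evrier, P. (2015). Identification of nonseparable triangular models with discrete instruments. \emph{Econometrica}, 83:1199--1210.
\bibitem[Gunsilius(2026)]{Gunsilius} Gunsilius, F. (2026). A condition for the identification of multivariate models with binary instruments, with corrigendum and addendum. arXiv:2607.01429.
\bibitem[Hiabu et~al.(2023)]{HLW} Hiabu, M., Lo, S.~M.~S., and Wilke, R.~A. (2023). Identifiability and estimation of the competing risks model under exclusion restrictions. arXiv:2309.01465.
\bibitem[Imbens and Newey(2009)]{IN} Imbens, G.~W. and Newey, W.~K. (2009). Identification and estimation of triangular simultaneous equations models without additivity. \emph{Econometrica}, 77:1481--1512.
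\bibitem[Loh(2019)]{Loh} Loh, I. (2019). Nonparametric identification and estimation with independent, discrete instruments. arXiv:1906.05231.
\bibitem[Sunada(2026)]{Sunada} Sunada, K. (2026). Closed-form estimation and uniform inference in additively separable triangular models with a nonseparable first stage. arXiv:2608.22605.
\bibitem[Tedesco(2026)]{Tedesco} Tedesco, L. (2026). Nonparametric identification and estimation of Archimedean copula models for dependent censoring with one excluded covariate. arXiv:2612.01374.
\bibitem[Torgovitsky(2015)]{T15} Torgovitsky, A. (2015). Identification of nonseparable models using instruments with small support. \emph{Econometrica}, 83:1185--1197.
\bibitem[Torgovitsky(2017)]{T17} Torgovitsky, A. (2017). Minimum distance from independence estimation of nonseparable instrumental variables models. \emph{Journal of Econometrics}, 199:35--48.
\bibitem[Tsiatis(1975)]{Tsiatis} Tsiatis, A. (1975). A nonidentifiability aspect of the problem of competing risks. \emph{Proceedings of the National Academy of Sciences}, 72:20--22.
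\bibitem[Van den Berg et~al.(2020)]{VdBBM} Van den Berg, G.~J., Bonev, P., and Mammen, E. (2020). Nonparametric instrumental variable methods for dynamic treatment evaluation. \emph{Review of Economics and Statistics}, 102:355--367.
\bibitem[Van der Vaart and Wellner(1996)]{VW} Van der Vaart, A.~W. and Wellner, J.~A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\end{thebibliography}

\appendix
\renewcommand{\thesection}{S.\arabic{section}}
\newpage
\noindent{\LARGE\bf Appendix}\medskip

Section \ref{S1} proves the results for the triangular model, Section \ref{S2} those for the model without a first stage, and Section \ref{S3} the consistency theorem.

\section{Proofs of identification results}\label{S1}

\subsection{Proof of Theorem \ref{theq} and equation \eqref{ipw}}

If $s\ge Y$, then $Y>\tilde\gamma(s,x)$ holds if and only if $Y>x$. Indeed, $\tilde\gamma(s,x)>s$ when $s<x$, and $\tilde\gamma(s,x)=x$ otherwise. Considering the cases $Z\le Y$ and $Z>Y$, we get for $z\le x$
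$$\{\Zu>z,\ Y>\tilde\gamma(\Zu,x)\}=\{Z>z,\ Y>\tilde\gamma(Z,x)\},$$
and $\tilde\gamma(\Zu,x)=\tilde\gamma(Z,x)$ on this event. With $Y=T$, this gives the first claim. With $Y=\min(T,C)$, conditioning on $(T,Z,W)$ gives \eqref{ipw}. The conditional law of $(\Zu,Y)$ given $W=w$ is weakly continuous in $w$, because $F_w^{-1}(v)$ is continuous in $w$ with values in $[0,\infty]$. It is therefore determined at every $w\in\W$. Finally, $K_w^\gamma(z,x)=\P(X>x,V>F_w(z))$, which gives the other claims.\proofend

\subsection{Uniqueness of the solution of \eqref{eq}}\label{uniq}

\begin{Proposition}\label{core}
Let Assumptions \ref{haz}--\ref{FS}, \ref{dens} and \ref{smooth} hold, and let $0<\bar x\le\infty$. Suppose that a regular $\tilde\gamma$ and a first stage $\tilde F$ satisfy \eqref{eq} for all $x<\bar x$. Put $g(z,x)=\gamma(z,\cdot)^{-1}(\tilde\gamma(z,x))$. Then, for every $x<\bar x$, $g(\cdot,x)$ is locally constant on $(0,x)\setminus\N$. If $\N\cap[0,\bar x)$ is countable, then $\tilde\gamma(z,x)=\gamma(z,x)$ for all $z$ and all $x<\bar x$.
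\end{Proposition}

\noindent{\bf Proof.} Replacing every date $t$ by $\Lambda_0(t)$ preserves the hypotheses and the conclusion, so we assume $X=U$. The map $g$ is regular, and $T>\tilde\gamma(Z,x)$ is equivalent to $U>g(Z,x)$. Writing $K_w=K_w^{\tilde\gamma}$, we have
\begin{equation}\label{K}
K_w(z,x)=\int_z^xG\big(g(s,x),F_w(s)\big)dF_w(s)+\int_{F_w(x)}^1G(x,v)dv.
\end{equation}

\noindent\textbf{Step 1: Matching two arms.} Take two values of the instrument, labeled $0$ and $1$, and let $0<x<\bar x$. If $\tilde F_1(x)=\tilde F_0(x)$, then $K_0(x,x)=K_1(x,x)$, so $F_1(x)=F_0(x)$. If $\tilde F_1(x)>\tilde F_0(x)$, put $p(x)=\tilde F_1^{-1}(\tilde F_0(x))\in(0,x)$. The equation $K_0(x,x)=K_1(p(x),x)$ reads
\begin{equation}\label{B}
\int_{F_0(x)}^{F_1(x)}G(x,v)dv=\int_{p(x)}^xG\big(g(s,x),F_1(s)\big)dF_1(s).
\end{equation}
The right side is positive, so $F_1(x)>F_0(x)$. By symmetry, $\tilde F_1-\tilde F_0$ and $F_1-F_0$ have the same sign on $[0,\bar x)$.

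Let $(a,b)$ be a connected component of $\{t\in(0,\bar x):F_1(t)>F_0(t)\}$. Then $\tilde F_0(a)=\tilde F_1(a)$. On $(a,b)$, the map $p$ is continuous and strictly increasing, and $a<p(z)<z$. Its iterates $p^k(z)$ therefore decrease to $a$. Put $\sigma=F_1\circ p$. The candidate matches the arms correctly when $\sigma=F_0$.

For $a<z<z'<\min(b,x)$, subtract the equations $K_0(\cdot,x)=K_1(p(\cdot),x)$ at $z$ and $z'$. This gives
$$\int_z^{z'}G\big(g(s,x),F_0(s)\big)dF_0(s)=\int_z^{z'}G\big(g(p(s),x),\sigma(s)\big)d\sigma(s).$$
Both integrands are continuous and positive. Hence the ratio $(\sigma(z')-\sigma(z))/(F_0(z')-F_0(z))$ has a positive limit $r(z)$ as $z'\downarrow z$, and
\begin{equation}\label{A}
G\big(g(z,x),F_0(z)\big)=r(z)\,G\big(g(p(z),x),\sigma(z)\big),\qquad z\in(a,b),\quad z\le x<\bar x.
\end{equation}
The case $x=z$ follows by continuity. Note that $r(z)$ does not depend on $x$.

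\medskip\noindent\textbf{Step 2: A correct matching gives the effect.} This is the iteration of \citet{DF} and \citet{T15}. Suppose $\sigma=F_0$ on $(a,b')$ for some $b'\le b$. Then $r=1$ there. Since $G$ is strictly decreasing in $u$, \eqref{A} gives $g(z,x)=g(p(z),x)$. Iterating, we obtain $g(z,x)=g(a,x)$ for $a<z<\min(b',x)$.

\medskip\noindent\textbf{Step 3: The matching is correct under (a).} Let $\theta=\partial_xg$ and $\kappa=\log(f/G)$. Taking logarithmic derivatives of \eqref{A} in $x$ eliminates $r$:
\begin{equation}\label{A1}
\log\theta(z,x)+\kappa\big(g(z,x),F_0(z)\big)=\log\theta(p(z),x)+\kappa\big(g(p(z),x),\sigma(z)\big).
\end{equation}
We also need a differentiated form of \eqref{B}. For $a<z<x<M<b$, the equation $K_0(z,x)=K_1(p(z),x)$ can be written
$$\int_z^MG\big(g(s,x),F_0(s)\big)dF_0(s)+\int_{F_0(M)}^{F_1(M)}G(x,v)dv=\int_{p(z)}^MG\big(g(s,x),F_1(s)\big)dF_1(s).$$
The integrands are locally Lipschitz in $x$, uniformly in $s$ and $v$. They are differentiable in $x$ except at $s=x$, a null set. Differentiate under the integral signs, use $g(s,x)=x$ for $s>x$, and let $z\uparrow x$. We get
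\begin{equation}\label{C}
\int_{F_0(x)}^{F_1(x)}f(x,v)dv=\int_{p(x)}^xf\big(g(s,x),F_1(s)\big)\theta(s,x)dF_1(s).
\end{equation}

Fix $b'\in(a,b)$. For $a<x\le b'$, define the error
$$e(x)=\max\{|g(s,y)-y|:\ a\le s\le y\le x\}.$$
It is bounded and nondecreasing. All arguments of $f$, $G$ and $\kappa$ below lie in a fixed compact rectangle in $[0,\infty)\times[0,1)$. On it, $G(u,v)=1-\int_0^uf(s,v)ds$, both $f$ and $G$ are bounded away from $0$ and $\infty$, and $\log f$, $\log G$ and $\kappa$ have bounded derivatives $\partial_u$, $\partial_v$ and $\partial_u\partial_v$. The constants $L$ and those in $O(\cdot)$ are uniform in $a\le s\le x\le b'$.

\emph{The error in the matching.} Subtracting $\int_{\sigma(x)}^{F_1(x)}G(x,v)dv$ from both sides of \eqref{B} gives
$$\int_{F_0(x)}^{\sigma(x)}G(x,v)dv=\int_{p(x)}^x\big[G(g(s,x),F_1(s))-G(x,F_1(s))\big]dF_1(s).$$
Therefore
\begin{equation}\label{match}
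|\sigma(x)-F_0(x)|\le L\,e(x)\,\big[F_1(x)-F_1(p(x))\big].
\end{equation}

\emph{The variation of $\theta$ in $s$.} For fixed $x$, let
$$N(s)=\log\theta(s,x)+\kappa\big(g(s,x),F_0(s)\big)-\kappa\big(x,F_0(s)\big),\qquad a\le s\le x.$$
This function is continuous, including at $s=a$. For $s>a$, write $s'=p(s)$ and $y=g(s',x)$. By \eqref{A1},
\begin{align*}
N(s)-N(s')&=\big[\kappa(y,\sigma(s))-\kappa(y,F_0(s))\big]\\
&\quad+\big[\kappa(y,F_0(s))-\kappa(y,F_0(s'))-\kappa(x,F_0(s))+\kappa(x,F_0(s'))\big].
\end{align*}
We bound the first bracket by \eqref{match} and the second by the mixed derivative of $\kappa$:
$$|N(s)-N(s')|\le L\,e(x)\,\big[F_1(s)-F_1(s')+F_0(s)-F_0(s')\big].$$
Along the orbit $s,p(s),p^2(s),\dots$, these bounds telescope, however slowly the orbit approaches $a$. Thus $N(s)-N(a)=O(e(x))$. Since $N(s)-\log\theta(s,x)=O(e(x))$, we obtain
\begin{equation}\label{osc}
\theta(s,x)=\theta(a,x)\exp\{O(e(x))\},\qquad a\le s\le x.
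\end{equation}

\emph{The level of $\theta$.} Let $Q=\int_{\sigma(x)}^{F_1(x)}f(x,v)dv$, which is at least a constant times $F_1(x)-F_1(p(x))>0$. By \eqref{match}, the left side of \eqref{C} is $Q\{1+O(e(x))\}$. By \eqref{osc}, the right side is $Q\,\theta(a,x)\exp\{O(e(x))\}$. As $e$ is bounded, this and \eqref{osc} give $|\theta(s,x)-1|\le Le(x)$ for $a\le s\le x$.

Since $g(s,s)=s$, we have $g(s,x)-x=\int_s^x(\theta(s,y)-1)dy$. Hence $e(x)\le L\int_a^xe(y)dy$, and Gronwall's inequality gives $e=0$. By \eqref{match}, $\sigma=F_0$ on $(a,b')$, and so on $(a,b)$. Every $t\in(0,x)\setminus\N$ belongs to such an interval $(a,b)$ for some ordered pair of arms. Step 2 now proves the first claim under (a).

\medskip\noindent\textbf{Step 4: The matching is correct under (b).} Fix $0<t<t_1<x<\bar x$ with $t\notin\N$. Since $\W$ is an interval, there is a point of $\W$ in no neighborhood of which $w\mapsto F_w(t)$ is constant. By continuity, it has a compact interval neighborhood $J$ in $\W$ such that $\tilde F_w(t_1)<\tilde F_{w'}(x)$ for all $w,w'\in J$. Choose arms $0,1\in J$ with $F_1(t)>F_0(t)$, and let $(a,b)$ be the component that contains $t$.

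Fix $z\in(a,\min(b,t_1))$. For $w\in J$, put $q(w)=\tilde F_w^{-1}(\tilde F_0(z))\in(0,x)$ and $\zeta(w)=F_w(q(w))$. The function $q$ is continuous, and $\zeta$ takes the values $F_0(z)$ and $\sigma(z)$ at the two chosen arms. We show that $\zeta'=0$.

Let $w'\to w$ in $J$. If $q(w')=q(w)$, then $\zeta(w')=\zeta(w)$ by Step 1. Otherwise, name the two values $i,j$ so that $y=q(i)>q(j)$. Equation \eqref{B} for the pair $(i,j)$ is
$$\int_{\zeta(i)}^{F_j(y)}G(y,v)dv=\int_{q(j)}^yG\big(g(s,y),F_j(s)\big)dF_j(s).$$
Both integrands converge uniformly to $G(q(w),\zeta(w))>0$. It follows that $F_j(y)-\zeta(j)=(1+o(1))(F_j(y)-\zeta(i))$, that is,
$$|\zeta(w')-\zeta(w)|=o\big(F_j(y)-F_i(y)\big)=o(|w'-w|).$$
Thus $\zeta$ is constant, and $\sigma=F_0$ on $(a,\min(b,t_1))$. By Step 2, $g(\cdot,x)$ is constant near $t$.

\medskip\noindent\textbf{Step 5: Conclusion.} If $\N\cap[0,x]$ is countable, the continuous function $g(\cdot,x)$ takes countably many values on $[0,x]$. It is therefore constant, and equal to $g(x,x)=x$.\proofend

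\subsection{Proof of Theorem \ref{main}}

\noindent\textbf{Sufficiency.} Take a structure with the same observables, and mark its components by tildes. By Theorem \ref{theq}, $(\tilde\gamma,\tilde F)$ solves \eqref{eq}. In case (i), Proposition \ref{core} gives $\tilde\gamma=\gamma$. In case (ii), $g(\cdot,x)$ is continuously differentiable on $(0,x)$, by the implicit function theorem. Its derivative vanishes on the dense set $(0,x)\setminus\N$, so again $\tilde\gamma=\gamma$. Then $\tilde\Lambda_0=-\log K_w^\gamma(0,\cdot)=\Lambda_0$, and $\tilde\Lambda=\Lambda$ by \eqref{model}.

\medskip\noindent\textbf{Necessity.} We again take $X=U$. If the closed set $\N$ is uncountable, it contains a nonempty compact perfect subset of $(0,\infty)$. It therefore carries an atomless probability $\nu$ supported in some $[m,M]\subset(0,\infty)$. Put
$$\chi(z)=\nu([0,z))\,\nu([z,\infty)),\qquad h(z,x)=x+\chi(z)\beta(x),$$
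where $\beta\not\equiv0$ is smooth, has compact support in $(M,\infty)$ and satisfies $|\beta'|<1$. The map $h$ is regular and is not the identity in $x$.

We have $\nu([Z,\infty))=\nu\{s:V\le F_W(s)\}$, and $F_w(s)$ does not depend on $w$ for $s\in\N$. Hence $\chi(Z)$ is a continuous function $\bar\chi(V)$ of $V$ alone, which vanishes outside some $[v_1,v_2]\subset(0,1)$. Let $\tilde X=h(Z,X)$. Then $(\tilde X,V)$ is independent of $W$. With $k_v$ the inverse of $x\mapsto x+\bar\chi(v)\beta(x)$, the density of $\tilde X$ is
$$\Big[e^{-x}-\int_{v_1}^{v_2}f(x,v)dv\Big]+\int_{v_1}^{v_2}f(k_v(x),v)k_v'(x)dv.$$
This is continuous, and it is positive because the bracket is nonnegative. The map $\tilde\gamma(z,x)=\gamma(z,h(z,\cdot)^{-1}(x))$ is regular and $T=\tilde\gamma(Z,\tilde X)$. We thus have a structure with the same $(T,Z,W)$ and $\tilde\gamma\ne\gamma$, so its hazard differs from $\lambda$. If $\N$ contains an interval, take $\nu$ with a smooth density. The new $\tilde\Lambda$ is then continuously differentiable on $\{0<z<t\}$ whenever $\Lambda$ is, which completes (ii).\proofend

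\subsection{Proof of Theorem \ref{cens}}

A structure with the same observables has the same $S_C$. Let $\tilde x_0=\sup\{x:\max_z\tilde\gamma(z,x)<c_0\}$, and note that $x_0$ is the same quantity for $\gamma$. By \eqref{ipw}, the two structures give the same $K_w^{\tilde\gamma}(z,x)$ for $x<\tilde x_0$. Proposition \ref{core} with $\bar x=\min(x_0,\tilde x_0)$ shows that $\tilde\gamma=\gamma$ for $x<\bar x$. If $\tilde x_0<x_0$, continuity gives $c_0=\max_z\tilde\gamma(z,\tilde x_0)=\max_z\gamma(z,\tilde x_0)<c_0$, which is absurd. So $\bar x=x_0$. Theorem \ref{theq} then gives $\tilde\Lambda_0=\Lambda_0$ on $[0,x_0)$, and $\varphi(z,u)=\gamma(z,\varphi_0(u))$ is identified for $u<u_0$.\proofend

\subsection{Proof of Theorem \ref{corner}}

We first choose a false effect $g$ and a false matching, both invariant under doubling of time. Observational equivalence is then a linear condition on the law of the unobservables. We solve it at one scale and sum over all scales.

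\medskip\noindent\textbf{Step 1: The false effect.} Let $\Phi$ be a smooth function on $\R$ with $1\le\Phi'\le8$, $\Phi'=1$ on $[3,10]$ and $\Phi'=8$ outside $(5/2,12)$. Let $\xi$ be smooth and supported in $(5/4,7/4)$, with $\int\xi=0$ and $|\xi|\le1$. We choose it so that $\xi'>0$ on a closed interval $J$ with $\xi(J)=[-3/4,3/4]$.

For small $\epsilon>0$, define a diffeomorphism $\rho$ of $(0,\infty)$ by $\rho(z)=z+\epsilon\int_1^z\xi$ on $[1,2]$ and $\rho(2z)=2\rho(z)$. Put $\ell=-\log\rho'$. For $z\in[2^k,2^{k+1})$, $k\in\mathbb Z$, set
$$\tau(z)=2^k\ell(z),\qquad m_z(y)=2^k\Phi^{-1}\big(\Phi(2^{-k}y)+\ell(z)\big).$$
These are smooth in $z$, since $\ell$ vanishes near the powers of $2$. We have $|m_z(y)-y|\le|\tau(z)|$. If $\Phi'$ is constant within distance $|\ell(z)|$ of $2^{-k}y$, then $m_z(y)=y+\tau(z)/\Phi'(2^{-k}y)$. With $\tau(0)=0$ and $m_0$ the identity, define
$$g(z,x)=m_z\Big(x-\tfrac2{15}\tau(x)+\tfrac1{120}\tau(z)\Big)\quad(0\le z\le x),\qquad g(z,x)=x\quad(z>x).$$
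For small $\epsilon$, the regions where $\Phi'=8$ give $g(x,x)=x$ and
$$g(z,x)=x-\tfrac2{15}\tau(x)+\tfrac2{15}\tau(z)\qquad(z\le x/15).$$
It follows that $g$ is regular, $\partial_xg$ is bounded, $g(z,x)=(1+O(\epsilon))x$ and $g(2z,2x)=2g(z,x)$. Since $\tau(z/16)=\tau(z)/16$, it also follows that
\begin{equation}\label{rec}
g(z,x)=m_z\big(g(z/16,x)\big),\qquad 0<z\le x.
\end{equation}
The region where $\Phi'=1$ gives
\begin{equation}\label{sign}
g(z,x)-x=\tfrac{121}{480}\ell(4z)-\tfrac2{15}\tau(x),\qquad z\in J/4,\quad 0.9<x<2.2.
\end{equation}
In this range $|\tau(x)|\le\epsilon+O(\epsilon^2)$, and $\frac{121}{480}\cdot\frac34-\frac2{15}>\frac1{20}$. So the right side of \eqref{sign} has a nonzero derivative in $z$, and covers $[-\epsilon/20,\epsilon/20]$ as $z$ runs over the interior of $J/4$.

\medskip\noindent\textbf{Step 2: Two linear conditions.} Let $(X,R)$ be the coordinates on $(0,\infty)^2$. Put $Z_0=R$, $Z_1=\rho^{-1}(R)/16$ and $X_w=g(Z_w,\cdot)^{-1}(X)$. For a finite measure $\mu$ with continuous density $f_\mu$, write $G_\mu(x,r)=\int_x^\infty f_\mu(s,r)ds$. Consider the conditions
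\begin{align}
G_\mu(g(z,x),z)&=\rho'(z)\,G_\mu\big(g(z/16,x),\rho(z)\big),&&0<z\le x,\label{C1}\\
\mu(X_0>t)&=\mu(X_1>t),&&t>0.\label{C2}
\end{align}
Both are linear in $\mu$ and preserved when $(X,R)$ is doubled or halved. Integrating \eqref{C1} in $z$ gives
\begin{equation}\label{C3}
\mu(Z_0\le z,\ X_0>x)=\mu(16Z_1\le z,\ X_1>x),\qquad z\le x.
\end{equation}

Let $\mu_1$ have density $\chi(r)\Phi'(x)e^{-\Phi(x)}$. Here $\chi\ge0$ is continuous, equal to $1$ on $[5/4,7/4]$, positive on $[1,2]$ and supported in $(7/8,5/2)$. Then $\mu_1$ satisfies \eqref{C1}. For $z\in[5/4,7/4]$, this is \eqref{rec}. For $z\in2^k[5/4,7/4]$ with $k\ne0$, both sides vanish. For all other $z$, we have $\rho(z)=z$, $\rho'(z)=1$ and $m_z$ is the identity.

The defect $d(t)=\mu_1(X_1>t)-\mu_1(X_0>t)$ is continuously differentiable, by dominated convergence. It vanishes for small $t$, where $g(Z_w,t)=t$, and for $t\ge5/2$, by \eqref{C3}.

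\medskip\noindent\textbf{Step 3: Removing the defect.} Every $t>0$ lies in an open interval $O$ such that $(X,X_1)$ maps an open subset of $\{X<R/2\}$ diffeomorphically onto $O\times O$. By scaling, it suffices to check this for $t\in[1,2]$. There it follows from \eqref{sign}, because $X=g(Z_1,X_1)$, and because $Z_1\in J/4$ and $X_1\in(0.9,2.2)$ imply $R\ge5$ and $X<2.3$.

By a partition of unity, write $d$ as a finite sum of $C^1$ functions $d_i$, each with compact support in such an interval $O_i$. Let $\omega_i$ be a continuous probability density with compact support in $O_i$, positive on the support of $d_i$. In the coordinates $(X,X_1)=(x,x_1)$, take the measure with density
$$\big(A\omega_i(x)-d_i'(x)\big)\,\omega_i(x_1),$$
where $A$ is large enough to make it nonnegative. Its marginal densities are $A\omega_i-d_i'$ and $A\omega_i$. Let $\mu_2$ be the sum of these measures. It has a continuous density with compact support in $\{X<R/2\}$, where $X_0=X$. Hence $\mu_2(X_0>t)-\mu_2(X_1>t)=d(t)$. Moreover, both sides of \eqref{C1} vanish for $\mu_2$, since $g(z,x)\ge z$ and $g(z/16,x)>\rho(z)/2$. So $\mu_1+\mu_2$ satisfies \eqref{C1} and \eqref{C2}.

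\medskip\noindent\textbf{Step 4: The two structures.} Let $\mu^{(k)}$ be the image of $\mu_1+\mu_2$ under multiplication by $2^k$, and let $\mu$ be the probability proportional to $\sum_{k\in\mathbb Z}4^{-|k|}\mu^{(k)}$. It satisfies \eqref{C1} and \eqref{C2}. The sum is locally finite in $r$, so $f_\mu$, $G_\mu$ and the density of $R$ are continuous and positive. Also, $f_\mu(x,r)$ is bounded by an integrable function of $r$, because $\sum_k4^{-|k|}2^{-k}<\infty$. By dominated convergence, $X$ and $X_1$ have continuous positive densities.

In the first structure, $(X,R)\sim\mu$ is independent of $W$, $Z=Z_W$ and $T=X$. After transforming the margins to exponential and uniform, Assumption \ref{dens} holds. Since $Z_1<Z_0$, we have $\N=\{0\}$.

In the second structure, the unobservables are $(\tilde X,\tilde R)=(X_1,16Z_1)$. The treatment time is $\tilde R$ in arm $0$ and $\tilde R/16$ in arm $1$, and the effect is $\tilde\gamma=g$, which is not the identity by \eqref{sign}. In arm $1$, the two structures give the same $(Z,T)$. In arm $0$, the pair $(\min(Z,T),T)$ equals $(s,g(s,x))$, where $(s,x)$ is $(\min(Z_0,X_0),X_0)$ in the first structure and $(\min(\tilde R,\tilde X),\tilde X)$ in the second. These two pairs have the same law by \eqref{C2} and \eqref{C3}. In both structures $Z=T$ has probability zero, so this also matches $D$.\proofend

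\section{Proofs for the model without a first stage}\label{S2}

\subsection{Proof of Proposition \ref{vacuous}}

Take $\Delta_0=0$ and $\Delta_1(z)=-I(z>\varphi_0(u))$. For $z>\varphi_0(u)$ and $\delta\in[0,1]$, we have $\varphi(z,u)+\delta\Delta_1(z)\le\varphi_0(u)<z$. Given $D=1$ and $Z=z$, the density of $T$ vanishes below $z$. So $\Delta_1(Z)D\,\omega_\Delta=0$ a.s., while $\Delta_1(Z)D\ne0$ with probability $\P(\varphi_0(u)<Z\le T)$.\proofend

\subsection{Proof of Theorem \ref{complete}}

Let $x=h(z,u)=u+\eta(u-z)_+$. Let $\mathcal K$ be the space of continuous functions $k(z,u)$, with compact support in $\{z,u>0,\ z\ne u\}$, such that the signed measure $k\,dz\,du$ has zero image under both $u$ and $h$. Choose a sequence $(k_j)_{j\ge1}$ in $\mathcal K$ such that each element of $\mathcal K$ is a uniform limit of terms supported in a common compact set. Choose $\epsilon_j>0$ with $\epsilon_j|k_j|\le2^{-j-1}e^{-z-u}$. Let $W$ be uniform on $(0,1)$, and let $(Z,U)$ have the conditional density
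$$f(z,u\mid w)=e^{-z-u}+\sum_{j\ge1}\epsilon_j\cos(\pi jw)\,k_j(z,u).$$
It is continuous and positive. By the definition of $\mathcal K$, each of $U$ and $\tilde X=h(Z,U)$ is independent of $W$, and has the same law as under $e^{-z-u}$. So $U$ is unit exponential and $\tilde X$ has a continuous positive density. Put $T=U$. This is the first model. We also have $T=\tilde\gamma(Z,\tilde X)$, where $\tilde\gamma(z,x)=z+(x-z)/(1+\eta)$ for $x>z$ and $\tilde\gamma(z,x)=x$ otherwise. This is the second model.

It remains to prove \eqref{bc}. Fix $t>0$ and a bounded $m$ with $\int m(z)f(z,t\mid w)dz=0$ for almost all $w$. By orthogonality of the cosines, $\int m(z)e^{-z}dz=0$ and $\int m(z)k(z,t)dz=0$ for all $k\in\mathcal K$.

On $\{z<u\}$ we use the coordinates $(u,x)$, which range over the cone $u<x<(1+\eta)u$. Below, the $\beta$'s are continuous with compact support in the stated interval. The function $\alpha$ is continuous, with $\int\alpha=0$, $\alpha(t)=1$ and support sufficiently close to $t$. The following measures have densities in $\mathcal K$:
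\begin{itemize}
\item[(i)] $\alpha(u)\beta(z)\,du\,dz$, with $\int\beta=0$ and $\beta$ supported in $(t,\infty)$;
\item[(ii)] $\alpha(u)\beta(x)\,du\,dx$, with $\int\beta=0$ and $\beta$ supported in $(t,(1+\eta)t)$;
\item[(iii)] $\alpha(u)\beta_1(z)\,du\,dz-\alpha(u)\beta_2(x)\,du\,dx-\beta_3(u)\alpha(x)\,du\,dx$, where $\beta_1,\beta_2,\beta_3$ are probability densities on $(t,\infty)$, $(t,(1+\eta)t)$ and $(t/(1+\eta),t)$.
\end{itemize}
For (iii), the first term has image $\alpha$ under both $u$ and $h$, and each of the other terms cancels one of these images. By (i), $m$ is almost everywhere constant on $(t,\infty)$. By (ii), it is almost everywhere constant on $(0,t)$. By (iii), the two constants agree. As $\int m(z)e^{-z}dz=0$, we get $m=0$ almost everywhere.

For the second model, we condition on $x=t$. The argument is the same, with (ii) replaced by $\beta(u)\alpha(x)\,du\,dx$, where $\beta$ is supported in $(t/(1+\eta),t)$ and has zero integral.\proofend

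\subsection{Proof of Theorem \ref{generic}}

Let $L_0$ be the closed subspace of those $k\in L^1(\R_+^2)$ with $\int k(z,u)dz=0$ for almost all $u$. For bounded $b$ with $\int b\,dP_W=0$, put $A_fb=\int b(w)f(\cdot\mid w)dP_W(w)\in L_0$. Choose a dense sequence $(k_j)$ in $L_0$ of bounded functions with compact support. The sets
$$\mathcal G_{j,n}=\{f\in\mathcal F:\ \|A_fb-k_j\|_1<1/n\text{ for some such }b\}$$
are open. They are also dense. Indeed, since the support of $W$ is infinite, there are disjoint sets $B,B'$ of positive and arbitrarily small probability. Take $M$ with $|k_j|\le Me^{-z-u}$. Replace $f(\cdot\mid w)$ by $e^{-z-u}+k_j/M$ on $B$ and by $e^{-z-u}$ on $B'$. This moves $f$ by at most $2P_W(B\cup B')$, and $b=M\{I_B/P_W(B)-I_{B'}/P_W(B')\}$ gives $A_fb=k_j$. By Baire's theorem, $\mathcal G=\bigcap_{j,n}\mathcal G_{j,n}$ is a dense $G_\delta$.

Let $f\in\mathcal G$ and let $(\psi_0,\psi_1)$ solve \eqref{bcfv}. Then $E[m(Z,U)\mid W]=1-e^{-u}$, where
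$$m(z,s)=I\big(z>\varphi_0(s),\ \varphi_0(s)\le\psi_0\big)+I\big(z\le\varphi_0(s),\ \varphi(z,s)\le\psi_1(z)\big).$$
Hence $m$ annihilates every $A_fb$, and so all of $L_0$. It is therefore almost everywhere equal to a function of $s$ alone. Looking at $z>\varphi_0(s)$, this function is $I(\varphi_0(s)\le\psi_0)$. Its mean is $1-e^{-u}$, so $\psi_0=\varphi_0(u)$. For almost every $z<\psi_0$, we then have $I(\varphi(z,s)\le\psi_1(z))=I(s\le u)$ for almost all $s\ge\Lambda_0(z)$. Since $\Lambda_0(z)<u$, this forces $\psi_1(z)=\varphi(z,u)$.\proofend

\section{Proof of Theorem \ref{consistency}}\label{S3}

\noindent\textbf{Step 1: Uniform convergence.} The Kaplan--Meier estimator is uniformly consistent on $[0,\bar c]$, and $S_C(\bar c)>0$. We may thus replace it by $S_C$ at a uniform cost $o_P(1)$. The summands then equal
$$I(Z>z)\,\frac{I(Y>\Gamma(Z))}{S_C(\Gamma(Z))},$$
where $\Gamma=\tilde\gamma(\cdot,x)$ ranges over a set that is compact in the uniform norm. For all functions within $\epsilon$ of a given $\Gamma$, the fraction lies between
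$$\frac{I(Y>\Gamma(Z)+\epsilon)}{S_C(\Gamma(Z)-\epsilon)}\quad\text{and}\quad\frac{I(Y>\Gamma(Z)-\epsilon)}{S_C(\Gamma(Z)+\epsilon)}.$$
The $L^1$ size of this bracket tends to $0$ with $\epsilon$, because $S_C$ is continuous below $c_0$ and $\P(Y=\Gamma(Z))=0$. The indicators $I(Z>z)$ are bracketed by quantiles. By compactness, the class is covered by finitely many $L^1$ brackets of any given size. Such a class obeys the uniform law of large numbers \citep[Theorem 2.4.1]{VW}. Hence $\widehat K_w^{\tilde\gamma}-K_w^{\tilde\gamma}\to0$ in probability, uniformly over $\Theta$ and $z\le x\le\bar x$. The same brackets show that $K_w^{\tilde\gamma}(z,x)$ is continuous in $(\tilde\gamma,z,x)$.

\medskip\noindent\textbf{Step 2: Separation.} Let $L$ be the population version of $\widehat L$. Since $L(\gamma,F)=0$, Step 1 gives $L(\widehat\gamma,\widehat F)=o_P(1)$. It suffices to show that, along any sequence in $\Theta$, $L(\gamma^n,F^n)\to0$ implies $\gamma^n\to\gamma$ uniformly on $[0,\bar x]^2$.

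Let $(\tilde\gamma,\tilde F)\in\Theta$ be the limit of a subsequence. Suppose $\tilde F_w(z)=\tilde F_{w'}(z')$ with $0<z,z'<x<\bar x$. By strict monotonicity, there are $z_n'\to z'$ with $F^n_w(z)=F^n_{w'}(z_n')$ for large $n$. Passing to the limit gives \eqref{eq} at $(z,z',x)$. The cases $x=\max(z,z')$ and $z=z'=0$ follow by continuity. By Proposition \ref{core}, $\tilde\gamma=\gamma$ on $[0,\bar x]^2$, as required.

The claim for $\widehat\Lambda_0$ follows from Step 1 and from $K_w^\gamma(0,x)=e^{-\Lambda_0(x)}$, which is bounded away from $0$ on $[0,\bar x]$.\proofend

\end{document}
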